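# The gauge-invariant groundstate functional of the massive Schwinger model on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the groundstate of the massive Schwinger model on a circle as an explicit gauge-invariant functional of the fermionic variables, for every mass, charge, vacuum angle and circumference. It differs from the massless functional by a positive function of the electric field. The logarithm of this function is a series of absolutely convergent integrals, which converges for small mass and is Mittag-Leffler summable for every real mass. We also show that no determinant times a Jastrow factor of finite order reproduces the first order in the mass.

## 1 Introduction and Discussion

Two-dimensional QED with a massless fermion is exactly solvable [1], and its solution on a circle is well understood [2, 3, 4]. Hallin and Liljenberg [5] wrote the groundstate as a gauge-invariant functional of the fermionic variables. It is a free-fermion determinant multiplied by a two-body (Jastrow) factor. They proposed that the massive model might have a groundstate of the same or a similar form.

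Mansfield and Nolland [6] obtained the massless functional on the line from a path integral, and noted that their techniques extend to massive fermions. Nolland [7] treated several flavours and general density interactions. The massive model has been studied by bosonization [8], by mass perturbation theory [9] and by constructive methods [10, 11]. Its bosonic form is a sine-Gordon theory at $\beta^2=4\pi$, for which partition and correlation functions are under rigorous control [12, 13, 14]. To our knowledge its fermionic groundstate functional has not been determined for any nonzero mass.

Here we determine it for all masses.

* After subtraction of the vacuum energy, the Hamiltonian exists on the Fock space of the massless model. It has a unique groundstate in each $\theta$-sector (Theorem 1).
* The groundstate functional is the massless one with each electric field configuration $\chi$ reweighted by a positive factor $e^{S[\chi]}$. We give a formula for $S$ that holds for every real mass (Theorem 2). At zero mass it reduces to the result of [5].
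* The determinant-times-Jastrow form fails at first order in the mass. This remains so if the determinant may change and the Jastrow factor may couple any fixed number of particles (Theorem 3).

Several ideas are borrowed. Writing a wave functional as a Dirichlet path integral goes back to Symanzik [15], and the width of a strip is used as an inverse mass in [6]. Our cluster bounds follow Brydges and Kennedy [12], whose method was applied at $\beta^2=4\pi$ in [13, 14]. Those papers also continue analytically along the real mass axis. Martingale bounds for the sine-Gordon interaction appear in [16], and Hamiltonians of other models are built from cylinder amplitudes in [17, 18]. The expansion in [14] has zero boundary values and a coupling that vanishes near the boundary. We need the interaction to reach the boundary, with boundary values that are step functions or distributions.

The answer is a series, not a closed form. Its convergence is uniform in the volume only for small mass, in keeping with the transition expected in infinite volume [8]. We take the massless solution as known, and state in Sections 2 and 3 the parts of it that we use. Sections 4 and 5 contain the results, and the appendices prove them.

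## 2 Hamiltonian

We use the conventions of [5]: $\gamma^0=\sigma_1$, $\gamma^1=-i\sigma_2$, $\gamma=\sigma_3$ and $\psi(x+L)=e^{-2\pi i\alpha}\psi(x)$. The Hamiltonian and Gauss' law are

$$
\int_0^L dx\left[\tfrac12E^2-\psi^\dagger\gamma(i\partial_x-eA)\psi+m\bar\psi\psi\right],\qquad \partial_xE=ej_0 ,
$$

with $e>0$ and $m$ real. Let $A_T$ be the spatial mean of $A$, and put

$$
M=\frac e{\sqrt\pi},\quad p_l=\frac{2\pi l}L,\quad \omega=\sqrt{M^2-\partial_x^2},\quad \xi=\frac{eLA_T}{2\pi}-\alpha,\quad \phi=\frac{2\pi}eE .
$$

We also write $\omega(p)=\sqrt{M^2+p^2}$ and $\omega_l=\omega(p_l)$. The spatial mean of $\phi$ is $\bar\phi=-i\partial_\xi$.

At $m=0$ the $\theta$-sector is the Fock space of a boson of mass $M$, built on $|\theta\rangle=\sum_Ne^{-iN\theta}|\Psi_N\rangle$. In this state $\phi$ is a centred Gaussian field of covariance $2\pi/\omega$. Call its law $\mu$. The map $F\mapsto F(\phi)|\theta\rangle$ identifies the sector with $L^2(\mu)$. The massless Hamiltonian, minus its lowest eigenvalue, becomes the operator $H_0$ with quadratic form $2\pi\int\|\delta F/\delta\phi\|_2^2\,d\mu$.

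At coinciding points the bosonization formula of [5] reads

$$
\tfrac12\psi^\dagger(\gamma^0-\gamma^1)\psi=\frac iL\,\hat S:\!\exp\Big(-\sum_{l\ne0}\frac{j_0(l)}le^{ip_lx}\Big)\!: ,
$$

with normal ordering in the chiral currents. By Gauss' law the exponent is $-i(\phi-\bar\phi)$. The operator $\hat S$ lowers the fermionic label $N$ by one. In the sum over $N$ this amounts to the translation $\xi\to\xi-1$ and a factor $e^{-i\theta}$, so $\hat S=e^{-i(\bar\phi+\theta)}$. Hence $\bar\psi\psi=\frac2L:\!\sin(\phi+\theta)\!:$. (The angle of [5] differs from the customary one by $\pi/2$.)

We regularize by smoothing the electric field, which respects gauge invariance. With $\phi_\epsilon=e^{\epsilon\partial_x^2/2}\phi$, undoing the normal ordering gives

$$
H_\epsilon=H_0+2m\zeta_\epsilon\int_0^Ldx\,\sin(\phi_\epsilon+\theta),\qquad \zeta_\epsilon=\frac1L\exp\sum_{l>0}\frac{e^{-\epsilon p_l^2}}l. \tag{1}
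$$

The perturbation is bounded for $\epsilon>0$. Let $E_\epsilon=\inf\operatorname{spec}H_\epsilon$. The massive model is defined as the limit $\epsilon\to0$ of $H_\epsilon-E_\epsilon$.

## 3 Gauge-invariant states

In [5] a gauge-invariant functional is specified by a family of distributions $f^{(a)}$, $a=0,1,\dots$:

$$
\Psi=\sum_a\frac1{a!}\int d^ax\,d^ay\;f^{(a)}(A_T;x_1,y_1,\dots,x_a,y_a)\prod_{i=1}^a\eta_T^*(x_i)\tilde\gamma\,\eta_T(y_i)\;e^{\int\eta_T^*i\gamma^1\eta_T}.
$$

Here $\eta_T$ is the Grassmann field dressed with the longitudinal gauge field, and $\tilde\gamma=\frac12(1-i\gamma^1)\gamma(1+i\gamma^1)$. The density $j_0(x)$ multiplies $f^{(a)}$ by $\sum_i[\delta(x-x_i)-\delta(x-y_i)]$.

The main result of [5] is that $|\Psi_N\rangle$ has the family

$$
e^{-\frac{2\pi}{ML}(\xi-N-\frac12)^2}\,\Phi^{(a)}\prod_ie^{-ip_{N+1/2}(x_i-y_i)}\,\Omega(x_i-y_i),\qquad \Omega(x)=\mathrm{P}\frac1{iL\sin(\pi x/L)},
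$$

where P is the principal value and

$$
\log\Phi^{(a)}=\sum_{i,j}\varphi(x_i-y_j)-\sum_{i<j}[\varphi(x_i-x_j)+\varphi(y_i-y_j)],\qquad \varphi(x)=-\sum_{l>0}\frac{\omega_l-p_l}{l\,p_l}(1-\cos p_lx).
$$

We first diagonalize the electric field. For an integer $n$ define the step function

$$
\chi(x)=-\theta+2\pi n+2\pi\sum_{i=1}^a\left(\Big\lfloor\frac{x-x_i}L\Big\rfloor-\Big\lfloor\frac{x-y_i}L\Big\rfloor\right). \tag{2}
$$

Its mean is $\bar\chi=2\pi n-\theta-\frac{2\pi}L\sum_i(x_i-y_i)$. Let $\chi_0=-\theta$ be the configuration with $a=n=0$. Poisson summation over $N$ shows that, up to a constant, $|\theta\rangle$ has the family $\sum_n\mathcal A^{(a)}_n$, where

$$
\mathcal A_n^{(a)}=(-1)^n\,e^{i\bar\chi\xi-ML\bar\chi^2/8\pi}\;\Phi^{(a)}\prod_i\Omega(x_i-y_i). \tag{3}
$$

On $\mathcal A_n^{(a)}$ the operator $\bar\phi$ acts as $\bar\chi$, and $\partial_x\phi=2\pi j_0$ acts as $\partial_x\chi$. So $\phi(x)$ acts as $\chi(x)$. If $F$ is a polynomial in the Fourier modes of $\phi$, the state $F$ therefore has the family $\sum_n\mathcal A_n^{(a)}F(\chi)$.

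A general $F\in L^2(\mu)$ cannot be evaluated at step functions, which form a null set. Let $P_\delta=e^{-\delta H_0}$, with Mehler kernel $P_\delta(\phi,\phi')$ relative to $\mu$. The operator $P_\delta$ preserves polynomials, and

$$
(P_\delta F)(\chi)=\int P_\delta(\chi,\phi')F(\phi')\,d\mu(\phi')
$$

is continuous in $F\in L^2(\mu)$. This fixes the family of $P_\delta F$ for every $F$. The family of $F$, normalized at $\chi_0$, is

$$
f^{(a)}=\lim_{\delta\to0}\sum_n\mathcal A_n^{(a)}\,\frac{(P_\delta F)(\chi)}{(P_\delta F)(\chi_0)}, \tag{4}
$$

whenever the limit exists as a distribution. In other words, we expand the state in the massless eigenstates and Abel-sum their families.

## 4 Groundstates

**Theorem 1.** *For all $e,L>0$ and all real $m,\theta$ there is a self-adjoint operator $H\ge0$ on $L^2(\mu)$ such that $e^{-t(H_\epsilon-E_\epsilon)}\to e^{-tH}$ in norm for every $t>0$. Its spectrum is discrete. Zero is a simple eigenvalue, and its eigenfunction $F$ is positive almost everywhere.*

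The proof is in Appendix B. To write down the family of $F$, let $z=(t,x)$ run over the half-cylinder $t>0$ and define

$$
\Delta(t,x)=\frac{2\pi}L\sum_l\frac{e^{-\omega_l|t|+ip_lx}}{\omega_l},\qquad C(z,z')=\Delta(t-t',x-x')-\Delta(t+t',x-x'),
$$

$$
w(t)=\frac1L\exp\Big[-\frac\pi{ML}+\sum_{l>0}\frac1l\Big(1-\frac{p_l}{\omega_l}\Big)+\frac12\Delta(2t,0)\Big].
$$

The weight $w$ is bounded at large $t$, and $tw(t)\to1/4\pi$ as $t\to0$. For points $z_1,\dots,z_k$ with signs $\sigma_i=\pm1$, the cluster function is

$$
u_k=\prod_{i=1}^kw(t_i)\sum_{G}\prod_{\{i,j\}\in G}\left(e^{-\sigma_i\sigma_jC(z_i,z_j)}-1\right), \tag{5}
$$

where $G$ runs over the connected graphs on $\{1,\dots,k\}$. Finally put $\beta_\chi(z)=(e^{-t\omega}\chi)(x)+\theta+\pi/2$ and

$$
S_k[\chi]=\frac1{k!}\sum_{\sigma}\int dz_1\cdots dz_k\;u_k\left(e^{i\sum_j\sigma_j\beta_\chi(z_j)}-e^{i\sum_j\sigma_j\beta_{\chi_0}(z_j)}\right). \tag{6}
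$$

These numbers are real, by the symmetry $\sigma\to-\sigma$. They contain no cutoff.

**Theorem 2.** *The integrals (6) converge absolutely. For all $e,L>0$ and all real $m,\theta$, the limit (4) exists for the groundstate and equals*

$$
\boxed{\;f^{(a)}=\Phi^{(a)}\prod_{i=1}^a\Omega(x_i-y_i)\;\sum_{n\in\mathbb Z}(-1)^n\exp\Big(i\bar\chi\xi-\frac{ML}{8\pi}\bar\chi^2+S[\chi]\Big),\;} \tag{7}
$$

$$
S[\chi]=\lim_{\nu\downarrow0}\;\sum_{k\ge1}\frac{m^k\,S_k[\chi]}{\Gamma(1+\nu k)}. \tag{8}
$$

*The function $S[\chi]$ is real, and is real-analytic in $m$ on the whole real line. There is a constant $B$ such that*

$$
|S_k[\chi]|\le k\,(B/M)^k\;M\!\int_0^L|\chi+\theta|\,dx\qquad(k\ge3). \tag{9}
$$

*For $|m|<M/B$ one may therefore set $\nu=0$ in (8). If $ML\ge1$, then $B$ is an absolute constant. Otherwise it depends only on $ML$.*

The proof is in Appendix C.

Since $e^S>0$, each term of (7) has the same zeros and phases as at $m=0$, however large the mass. For $|m|<M/B$, the bound (9) makes the truncation error of $S$ decrease geometrically. The error is proportional to the total length of the electric strings in $\chi$, with constants independent of the number of particles and of $L\ge1/M$.

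## 5 Comparison with determinant and Jastrow forms

The first coefficient is

$$
S_1[\chi]=-2\int_0^\infty dt\,w(t)\int_0^Ldx\,\Big[\sin\big(e^{-t\omega}\chi+\theta\big)-\sin\big(\theta(1-e^{-Mt})\big)\Big]. \tag{10}
$$

As a check on signs and normalization, take $n=0$ and a single short pair with $d=x_1-y_1$. The region $t\gg|d|$ gives $S_1\simeq d\log(1/|d|)$. The free massive Dirac sea has the kernel $-(p+im)/\sqrt{p^2+m^2}$ in this representation. In position space this is $(i\pi d)^{-1}[1+m\,d\log(1/|d|)+\dots]$, in agreement. The proofs do not use this check.

At $e=0$ the mass thus only changes the kernel $\Omega$. For $e>0$ one might hope to absorb it by changing $\Omega$ and $\varphi$ together. We rule this out within a wider class.

Only the part of $f^{(a)}$ antisymmetric in the $y_i$ enters $\Psi$. Call a state *Slater–Jastrow of order $r$* if, at distinct points, the coefficient of $e^{i\bar\chi\xi}$ in this part has the form

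$$
\det\big[\Omega_m(x_i,y_j)\big]\prod_\kappa J_{\kappa,m}, \tag{11}
$$

where each of the finitely many factors $J_{\kappa,m}$ depends on at most $r$ of the $2a$ coordinates. The kernel and the factors may also depend arbitrarily on $a$ and $\bar\chi$. By (3), the massless groundstate is of order 2.

**Theorem 3.** *Fix $e,L>0$, $\theta$ and $r$. Consider any family (11) that reduces to the massless groundstate at $m=0$, with $\Omega_0(x,y)=\Omega(x-y)$, and whose kernel and factors are pointwise differentiable in $m$ there. Then it disagrees with the groundstate (7) at first order in $m$, at every odd level $a>\max(r,2)$.*

The proof is in Appendix D.

## Appendix A: Cluster functions

We work on $(0,T)\times S^1$ in two cases, choosing the unit of length accordingly.

* The *strip* has $T=1$ and $M\le1\le L$.
* The *half-cylinder* has $T=\infty$ and $M=1$.

For $0<\epsilon\le1$ let $C^\epsilon=4\pi e^{\epsilon\partial_x^2}(M^2-\nabla^2)^{-1}$, with Dirichlet conditions. Put $w^\epsilon=\zeta_\epsilon e^{-C^\epsilon(z,z)/2}$ and define $u^\epsilon_k$ by (5). The mode expansion shows that these functions converge at distinct interior points as $\epsilon\to0$. On the half-cylinder the limits are those of Section 4. We usually omit the superscript.

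Write $\rho=\min(t,T-t,1)$ and $R=|z-z'|$. Let $u_{++}$ and $u_{+-}$ denote $u_2$ for equal and opposite signs. For a function of several points and signs put

$$
\|u\|=\max_i\sup_{z_i}\sum_\sigma\int\prod_{j\ne i}dz_j\,|u| .
$$

In this appendix constants are absolute if $L\ge1$, and otherwise depend only on $L$.

**Lemma 1.** *Uniformly in $\epsilon$,*

$$
w\le\frac c\rho,\qquad0\le u_{+-}\le\frac{c}{R^2(1+R)},\qquad|u_{++}|\le c\,\mathcal K,\qquad\|u_k\|\le k!\,B^k\quad(k\ge3),
$$

*where*

$$
\mathcal K(z,z')=\frac{\min(1,R/\rho(z))}{R^2(1+R)},\qquad\int\mathcal K\,dz'\le c\,(1+|\log\rho(z)|).
$$

*For $k\ge3$, $u_k^\epsilon$ converges in $L^1$ on every set on which one of its points stays bounded.*

**Proof.** *Scales.* Let $q_s$, $g_s$ and $\gamma_s$ be the heat kernels of the Dirichlet interval $(0,T)$, the circle and the line. Put

$$
Q_s(z,z')=\sqrt{4\pi}\,e^{-sM^2/2}q_{s/2}(t,t')\,g_{(s+\epsilon)/2}(x-x'),\qquad C_s=\int_0^sQ_r^2\,dr ,
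$$

where the square is an operator product. Then $C_\infty=C^\epsilon$. Each $C_s$ is pointwise nonnegative, which gives $u_{+-}\ge0$. Define $w_s$ and $u_{k,s}$ with $C_s$ in place of $C^\epsilon$. For a set $I$ of signed points put

$$
W_s(I)=\tfrac12\sum_{i,j\in I}\sigma_i\sigma_jC_s(z_i,z_j),\qquad v_s(I;\tilde z)=u_s(I)\sum_{i\in I}\sigma_iQ_s(z_i,\tilde z).
$$

The $u_s(I)$ are the connected parts of $\zeta_\epsilon^{|I|}e^{-W_s(I)}$. Differentiating this relation in $s$ and integrating gives the recursion of [12]: for $|I|\ge2$,

$$
u_s(I)=-\frac12\sum_{\emptyset\ne J\subsetneq I}\int_0^sdr\;e^{-(W_s(I)-W_r(I))}\int d\tilde z\;v_r(J;\tilde z)\,v_r(I\setminus J;\tilde z). \tag{12}
$$

The exponential is at most 1, because $C_s-C_r$ is a positive operator.

Set $\bar s=\min(s,1)$, $\rho_s=\min(\rho,\sqrt{\bar s})$ and $G_s(z)=e^{-s/4}\gamma_{4s}(t)\,g_{4(s+\epsilon)}(x)$. Then

$$
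Q_s(z,\tilde z)\le c\,\frac{\rho_s(z)}{\sqrt{\bar s}}\,G_s(z-\tilde z), \tag{13}
$$

$$
|Q_s(z,\tilde z)-Q_s(z',\tilde z)|\le c\min\Big(1,\frac R{\sqrt{\bar s}}\Big)\big[G_s(z-\tilde z)+G_s(z'-\tilde z)\big]. \tag{14}
$$

Indeed, $Q_s+\sqrt{\bar s}\,|\nabla Q_s|\le ce^{-s/4}\gamma_sg_{s+\epsilon}$. This follows from the method of images, or from the eigenfunction expansion on the strip when $s\ge1$. The mean value theorem on segments of length at most $\sqrt{\bar s}$ gives (14). It also gives (13), since $Q_s$ vanishes on the boundary.

*One point.* We have $q_r(t,t)\ge(4\pi r)^{-1/2}(1-2e^{-\rho^2/r})$ and $g_r(0)\ge(4\pi r)^{-1/2}$. Hence

$$
C_s(z,z)\ge\int_0^{\rho_s^2}\frac{1-r-2e^{-\rho^2/r}}{\sqrt{r(r+\epsilon)}}\,dr\ge\log(1+\rho_s^2/\epsilon)-c .
$$

Since $\zeta_\epsilon\le c\,\epsilon^{-1/2}$, this and (13) give

$$
w_s\le c\,(\rho_s^2+\epsilon)^{-1/2},\qquad|v_{1,s}|\le c\,(\bar s+\epsilon)^{-1/2}G_s. \tag{15}
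$$

Thus the boundary singularity of $w_s$ cancels in $v_{1,s}$, and $\|v_{1,s}\|\le c\,\bar s^{-1/2}e^{-s/4}$.

*Two points.* By (12) and (15),

$$
|u_{2,s}|\le c\int_0^s(\bar r+\epsilon)^{-1}(G_r*G_r)(z-z')\,dr .
$$

Use $g_r(x)\le c(1+r^{-1/2})e^{-x^2/4r}$ for $|x|\le L/2$. For $r\le1$ the integrand is at most

$$
c\,r^{-1/2}(r+\epsilon)^{-3/2}e^{-R^2/32(r+\epsilon)}\le c\,r^{-1/2}(r+R^2)^{-3/2}.
$$

For $r\ge1$ it is at most $ce^{-r/2-R^2/64r}$. Therefore

$$
|u_{2,s}|\le cR^{-2}\min(1,\sqrt{\bar s}/R). \tag{16}
$$

For equal signs we also have $|u_{2,s}|\le w_s(z)w_s(z')\le c/(\rho_s\rho_s')$, where $\rho_s'=\rho_s(z')$. This implies

$$
|u_{++,s}|\max(\rho_s,\rho_s')\le c/R. \tag{17}
$$

To see this, use (16) if the maximum is at most $2R$. Otherwise both $\rho_s$ and $\rho'_s$ exceed $R$, and the bound just stated applies. At $s=\infty$, (15)–(17) are the pointwise bounds of the lemma.

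For equal signs combine (13), (16) and (17). For opposite signs combine (14) and (16). In both cases

$$
|v_{2,s}|\le c\min\Big(\frac1{R\sqrt{\bar s}},\frac{\sqrt{\bar s}}{R^3}\Big)\big[G_s(z-\tilde z)+G_s(z'-\tilde z)\big], \tag{18}
$$

so $\|v_{2,s}\|\le ce^{-s/4}$.

*Induction.* Let $\tau=2(1-e^{-s/2})$, which is comparable to $\bar s$ and has $d\tau=e^{-s/2}ds$. We claim that

$$
\|v_{k,s}\|\le k!\,c_k\,\tau^{k/2-1}e^{-s/4}.
$$

This has been shown for $k=1,2$. If it holds below some $k\ge3$, then (12) gives

$$
\|u_{k,s}\|\le\frac{k!}2\sum_{j=1}^{k-1}c_jc_{k-j}\int_0^\tau\tau'^{\,k/2-2}d\tau'=\frac{k!\,\tau^{k/2-1}}{k-2}\sum_{j=1}^{k-1}c_jc_{k-j}. \tag{19}
$$

By (13), $\|v_{k,s}\|\le cke^{-s/4}\|u_{k,s}\|$. So we may take $c_k=3c\sum_jc_jc_{k-j}$. This is the Catalan recursion, and $c_k$ grows at most geometrically. Setting $s=\infty$ in (19) proves the norm bound.

*Convergence.* We repeat the induction with the stated type of $L^1$ convergence. At fixed $s$, the functions $v_{1,s}$ and $v_{2,s}$ converge pointwise. For $\epsilon\le s$, (15) and (18) give them majorants independent of $\epsilon$, so they converge in this sense.

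Suppose that two factors $v^\epsilon,\tilde v^\epsilon$ in (12) converge, and that the confined point belongs to $v$. Write

$$
v^\epsilon\tilde v^\epsilon-v\tilde v=(v^\epsilon-v)\tilde v^\epsilon+v(\tilde v^\epsilon-\tilde v).
$$

The integral of the first term tends to zero because $\|\tilde v^\epsilon\|$ is bounded. In the second, integrate $|\tilde v^\epsilon-\tilde v|$ over all its points except $\tilde z$. The result is bounded and tends to zero locally in measure, so dominated convergence applies.

The exponential in (12) converges boundedly, and the $r$-integral is dominated as in (19). Hence $u_{k,s}$ converges for $s\le\infty$, and so does $v_{k,s}$. ∎

## Appendix B: Transfer operator

Given $m$, choose $T\le\min(L,1/M)$ with $B|m|T<1$, where $B$ is the absolute constant for the strip. Take $T$ as the unit of length. From now on constants may depend on $M$ and $L$.

Under $P_t$ the field evolves as an Ornstein–Uhlenbeck process. Condition it to equal $\phi$ at $t=0$ and $\phi'$ at $t=1$. The smoothed field is then $h+Y$, where $Y$ is centred Gaussian with covariance $C^\epsilon$ and

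$$
h=e^{\epsilon\partial_x^2/2}(a_t\phi+a_{1-t}\phi'),\qquad a_t=\frac{\sinh\omega(1-t)}{\sinh\omega}.
$$

Put $\beta=h+\theta+\pi/2$. By the Feynman–Kac formula, for $0\le\delta<\frac12$ the kernel of $P_\delta e^{-(1-\delta)H_\epsilon}$ is

$$
P_1(\phi,\phi')\;\mathbb E\exp\Big(m\zeta_\epsilon\sum_{\sigma=\pm1}\int_{t>\delta}e^{i\sigma(\beta+Y)}dz\Big).
$$

The expectation is entire in $m$. Its logarithm has the Taylor coefficients $\frac1{k!}\sum_\sigma\int u_ke^{i\sum\sigma_j\beta(z_j)}$, and by Lemma 1 this series converges for $|m|<1/B$. So the kernel equals $\mathcal N_{\epsilon,\delta}\,P_1e^{U}$. Here $\mathcal N_{\epsilon,\delta}=\exp(m^2\iint u_{+-})$ does not depend on the boundary values, and

$$
\begin{aligned}
U={}&-2m\int w\sin(h+\theta)-m^2\iint u_{+-}\big[1-\cos(h(z)-h(z'))\big]\\
&+m^2\iint u_{++}\cos(\beta(z)+\beta(z'))+\sum_{k\ge3}\frac{m^k}{k!}\sum_\sigma\int u_k\,e^{i\sum\sigma_j\beta(z_j)} .
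\end{aligned} \tag{20}
$$

All integrals are over $t>\delta$.

**Lemma 2.** *Let $\delta=0$ and $m\in\mathcal D=\{|m|<1/B,\ \operatorname{Re}m^2\ge0\}$. As $\epsilon\to0$, $U$ converges in probability under $\mu\otimes\mu$ to a finite limit. Moreover $e^U$ converges in every $L^q$, $q<\infty$, with bounds locally uniform in $m$.*

**Proof.** By Lemma 1, the second line of (20) is uniformly bounded and converges almost surely.

The second term has nonpositive real part. The mode expansion gives $\|\nabla h(z)\|_{L^q}\le c_q/\rho$. The $L^q$ norm of its integrand is thus at most $c_q\mathcal K$, and the term converges in $L^q$ by dominated convergence.

For the first term, by symmetry and Hölder's inequality it suffices to treat $t<\frac12$ at fixed $\phi'$. Let

$$
X=\int_0^{t_0}dt\,w\int dx\,\sin(h+\theta),\qquad t_0\le\tfrac12 .
$$

Realize $\phi$ as the endpoint $\phi^0$ of a Gaussian process $\phi^r$ with independent increments and covariance $2\pi e^{-r\omega}/\omega$, run from $r=\infty$ down to $r=0$. The martingale $X_r=\mathbb E[X\,|\,\phi^r]$ has the same form as $X$, with $\phi$ replaced by $\phi^r$ and $w$ replaced by

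$$
\tilde w_r(t)=\zeta_\epsilon\exp\Big(-\frac\pi L\sum_l\frac{e^{-\epsilon p_l^2}}{\omega_l}\Big[2a_t\sinh\omega_lt+a_t^2(1-e^{-r\omega_l})\Big]\Big).
$$

For $t\le\frac12$ we have $a_t=ye^{-\omega_lt}$ with $1-e^{-\omega_l}\le y\le1$. The square bracket is therefore at least $1-2e^{-\omega_l}-e^{-(2t+r)\omega_l}$. The first of these three terms cancels the divergence of $\zeta_\epsilon$, and the second has a convergent sum. This leaves

$$
\tilde w_r(t)\le c\,e^{\Delta(2t+r,0)/2}\le c\Big(1+\frac1{t+r}\Big).
$$

In particular $|\mathbb EX|\le ct_0$.

The gradient of $X_r$ with respect to $\phi^r$ has $L^2(dx)$ norm at most $\sqrt L\int_0^{t_0}\tilde w_r\,dt$. The covariance rate $2\pi e^{-r\omega}$ has norm $2\pi e^{-rM}$. By Itô's formula the total quadratic variation is at most

$$
c\int_0^\infty e^{-rM}\big[t_0+\log(1+t_0/r)\big]^2dr\le ct_0 .
$$

Consequently, uniformly in $\epsilon$ and $\phi'$,

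$$
\mathbb E\,e^{\lambda X}\le e^{ct_0(|\lambda|+\lambda^2)}\qquad(\lambda\in\mathbb R). \tag{21}
$$

Away from the boundary the first term of (20) converges almost surely. By (21), thin boundary layers contribute little in probability, uniformly in $\epsilon$. So $U$ converges in probability. Taking $t_0=\frac12$ in (21) bounds $e^U$ in every $L^q$, and the lemma follows by uniform integrability. ∎

**Proof of Theorem 1.** Gaussian integration gives

$$
\|P_1\|^p_{L^p(\mu\otimes\mu)}=\prod_l(1-e^{-2\omega_l})^{-(p-1)/2}\big(1-(p-1)^2e^{-2\omega_l}\big)^{-1/2},
$$

which is finite for $2<p<1+e^M$. By Lemma 2 and Hölder's inequality, $\mathcal N_{\epsilon,0}^{-1}e^{-H_\epsilon}$ converges in Hilbert–Schmidt norm to the operator $K$ with kernel $P_1e^U$.

For real $m$, $K$ is compact and nonnegative, and its kernel is positive almost everywhere. By the Perron–Frobenius theorem [19, Theorem XIII.43], $\|K\|$ is a simple eigenvalue with an almost everywhere positive eigenfunction $F$. The normalized positive groundstates $F_\epsilon$ of $H_\epsilon$ converge to $F$. Also $e^{-t(H_\epsilon-E_\epsilon)}\to(K/\|K\|)^t$ in norm for every $t>0$.

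It remains to show that $K$ is injective. Let $f$ be a real trigonometric polynomial. Since $F_\epsilon$ is real, the state $e^{i\int f\phi}F_\epsilon$ has mean energy $E_\epsilon+2\pi\|f\|_2^2$. Apply Jensen's inequality and let $\epsilon\to0$. For $G=e^{i\int f\phi}F$ this gives

$$
\langle G,(K/\|K\|)^tG\rangle\ge e^{-2\pi t\|f\|_2^2}.
$$

Letting $t\to0$ shows that $G\perp\ker K$. These vectors span a dense subspace because $F>0$. Hence $\ker K=0$, and $H=-\log(K/\|K\|)$ has the stated properties. ∎

## Appendix C: The groundstate functional

We prove Theorem 2 in five steps. The first three use the strip of Appendix B.

*Step 1: the limit at fixed $\chi$.* The vector $P_\delta F_\epsilon$ is a multiple of $P_\delta e^{-(1-\delta)H_\epsilon}F_\epsilon$. We therefore use (20) with $\phi=\chi$ and $\delta>0$, and call it $U_\delta(\chi,\phi')$.

The Fourier coefficients of $\chi$ are $O(1/l)$, so the bound $\|\nabla h\|_{L^q}\le c_q/\rho$ still holds. The first term of (20) is bounded on $\delta<t<\frac12$, and (21) controls it on $t>\frac12$. The proof of Lemma 2 thus allows the limit $\epsilon\to0$, and

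$$
\frac{(P_\delta F)(\chi)}{(P_\delta F)(\chi_0)}=\frac{I_\delta(\chi)}{I_\delta(\chi_0)},\qquad I_\delta(\chi)=\int P_1(\chi,\phi')\,e^{U_\delta(\chi,\phi')}F(\phi')\,d\mu(\phi'). \tag{22}
$$

Here $P_1(\chi,\cdot)$ is positive almost everywhere and lies in every $L^p(\mu)$, $p<\infty$, by Gaussian integration.

By (2), $\sin(\chi+\theta)=0$. Let $\Xi=\|e^{-\omega/2}\phi'\|_2$, which has Gaussian tails. For $t\le\frac12$ we have $1-a_t\le c\min(1,\omega t)$ and $a_{1-t}\le2te^{-\omega/2}$. Hence

$$
\int dx\,|\sin(h+\theta)|\le\sqrt L\,\|h(t)-\chi\|_2\le c\sqrt t\,(1+\Xi). \tag{23}
$$

This is integrable against $w\le c/t$. So $e^{U_\delta}$ converges in every $L^q(\mu)$ as $\delta\to0$, and $I_\delta(\chi)\to I_0(\chi)>0$. Define

$$
S[\chi]=\log\frac{I_0(\chi)}{I_0(\chi_0)} .
$$

By (22), $S$ does not depend on the chosen width $T$.

*Step 2: convergence as a distribution.* Let $\chi,\tilde\chi$ have the same $a$ and $n$, and put $\eta=\|\chi-\tilde\chi\|_2$. Since $a_t\le1-t$, we have $\|h(t)-\tilde h(t)\|_2\le(1-t)\eta$. For $\eta\le1$ the terms of (20) change as follows.

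* The second line changes by at most $c\eta$, by Lemma 1.
* The first term changes by at most $c\eta$ on $t>\frac12$. On $t<\frac12$, (23) bounds the change by $c\int t^{-1}\min(\eta,\sqrt t(1+\Xi))\,dt\le c\sqrt\eta\,(1+\Xi)$.
* In the second term the change of the square bracket has $L^q$ norm at most $c\min(1,R/\rho)$, with $\rho$ taken at either point. It is also at most $|h-\tilde h|(z)+|h-\tilde h|(z')$. The geometric mean of these bounds integrates against $u_{+-}$ to at most $c\sqrt\eta$.

Changing $\chi$ in $P_1(\chi,\cdot)$ is a Gaussian shift by a smooth function, so this density is locally Lipschitz from $L^2(dx)$ to $L^p(\mu)$. Finally, $\eta$ is at most a constant times the square root of the displacement of the particles. Thus $I_\delta(\chi)$ is Hölder continuous in the positions with exponent $\frac14$, uniformly in $\delta$. It converges locally in every Hölder norm of exponent $\alpha'<\frac14$.

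A product of principal values is continuous in such a norm. It involves only the differences that are odd in each singular variable $x_i-y_i$, and these are bounded by $c\min_i|x_i-y_i|^{\alpha'}\le c\prod_i|x_i-y_i|^{\alpha'/a}$. So each term of (4) converges as a distribution.

As functions of $n$, the constant in (23) grows linearly, and the resulting bounds on $e^{U_\delta}$ grow at most like $e^{c|n|}$. The norm $\|P_1(\chi,\cdot)\|_p$ depends on $n$ through the zero-mode factor

$$
\exp\Big(\frac{(p-1)e^{-2M}}{1+(p-1)e^{-2M}}\cdot\frac{ML\bar\chi^2}{4\pi}\Big).
$$

Its Lipschitz constant obeys the same bound with a slightly larger $p$. For $p$ close to 2 the first fraction is below $\frac12$, so the Gaussian in (3) dominates. The sum over $n$ converges uniformly in $\delta$, which proves (7).

*Step 3: analyticity at real $m\ne0$.* Such an $m$ is an interior point of $\mathcal D$. There $e^U$ is pointwise holomorphic and locally bounded in every $L^q$, so it is holomorphic with values in $L^q$. Hence $K$ is holomorphic. A simple isolated eigenvalue has a locally holomorphic eigenvector [19, Theorem XII.8], which for nearby real $m$ is a multiple of $F$. The ratio $I_0(\chi)/I_0(\chi_0)$ is therefore holomorphic near $m$. It is positive on the real axis, so $S[\chi]$ is real-analytic at $m$.

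*Step 4: the expansion at $m=0$.* Now use the half-cylinder, with $M=1$ and $|m|<1/B$. For $\epsilon>0$ the vector $e^{-t_*(H_\epsilon-E_\epsilon)}1$ tends to a positive multiple of $F_\epsilon$ as $t_*\to\infty$. The smoothed process started at $\chi$ is $h+Y$, with $h=e^{\epsilon\partial_x^2/2}e^{-t\omega}\chi$ and $Y$ of covariance $C^\epsilon$. As in Appendix B,

$$
\log\frac{(P_\delta e^{-t_*H_\epsilon}1)(\chi)}{(P_\delta e^{-t_*H_\epsilon}1)(\chi_0)}=\sum_km^kS_k^{\epsilon,\delta,t_*}. \tag{24}
$$

The coefficients are the regularized integrals (6), restricted to $\delta<t_j<\delta+t_*$.

Let $t_*\to\infty$, then $\epsilon\to0$, then $\delta\to0$. The left side tends to $S[\chi]$. For both boundary values we have $|h|\le ce^{-t}$ and $|\nabla h|\le ce^{-t}/\rho$. The right side is controlled as follows.

* For $k\ge3$ the bracket in (6) is at most $c\sum_je^{-t_j}$. Lemma 1 gives convergence of each term and the summable bound $ck(B|m|)^k$.
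* For $k=2$ the integrand is at most $c\,(e^{-t}+e^{-t'})\mathcal K$, for either choice of signs. This is integrable, because $\mathcal K(z,z')\le2\mathcal K(z',z)$.
* For $k=1$ the integrand is at most $ce^{-t}/\rho$, which suffices at fixed $\delta$. At $\epsilon=0$ the $x$-integral of the modulus of the bracket is $O(\sqrt t)$, as in (23), because $\chi-\chi_0\in2\pi\mathbb Z$.

So the integrals (6) converge absolutely, and $S=\sum_km^kS_k$ for $|m|<1/B$. In particular $S$ is analytic at $m=0$.

The bracket in (6) is also at most $\sum_j|e^{-t_j\omega}(\chi-\chi_0)|(x_j)$. The kernel of $e^{-t\omega}$ is positive with integral $e^{-t}$. Lemma 1 then gives $|S_k|\le kB^k\|\chi-\chi_0\|_1$ for $k\ge3$. Restoring units gives (9).

*Step 5: summation.* We use Mittag-Leffler's theorem [20, Theorem 32]. It states that if a power series $\sum_k s_km^k$ of positive radius continues analytically along the segment $[0,m]$, then $\sum_ks_km^k/\Gamma(1+\nu k)$ tends to the continued value as $\nu\downarrow0$. By Steps 3 and 4 this applies to $S[\chi]$ for every real $m$, which proves (8). ∎

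## Appendix D: Many-body terms

Suppose that Theorem 3 fails at an odd level $a>\max(r,2)$. Taking logarithmic derivatives at $m=0$ gives

$$
S_1=\sum_{i,j}(\Omega^{-1})_{ji}\,\dot\Omega(x_i,y_j)+\sum_\kappa\dot J_\kappa/J_\kappa, \tag{25}
$$

where $\Omega^{-1}$ is the inverse of the matrix $\Omega(x_i-y_j)$. We show that (25) forces certain Fourier coefficients to vanish, and then that they do not all vanish.

*A necessary condition.* Take $n=0$ and $y_i=x_i+b$ with $b>0$ small. Then $\bar\chi$ does not depend on the $x_i$. Put $s(x)=\sin(\pi x/L)$ and $V=\prod_{i<j}s(x_i-x_j)^2$.

Choose $l\notin\{i,j\}$. By Cauchy's determinant formula, $(\Omega^{-1})_{ji}$ depends on $x_l$ only through the factor

$$
\frac{s(x_i-y_l)\,s(x_l-y_j)}{s(x_i-x_l)\,s(x_j-x_l)} .
$$

Each $J_\kappa$ is independent of at least one $x_l$, since $a>r$. After multiplication by $V$, every term of (25) is therefore a trigonometric polynomial of degree at most $a-1$ in at least one variable.

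Let $\tau_l$ translate $x_l$ by a fixed $u$ with $u/L$ irrational. Then $\prod_l\prod_{|j|<a}(\tau_l-e^{2\pi iju/L})$ annihilates the bounded function $VS_1$ almost everywhere. From here on let $k_i\in\frac{2\pi}L\mathbb Z$ be the momentum conjugate to $x_i$. We obtain

$$
\mathcal V\hat S_1(k_1,\dots,k_a)=0\qquad\text{whenever all }|k_i|\ge2\pi a/L. \tag{26}
$$

Here $\mathcal V$ is multiplication by $V$ in Fourier space. Up to a constant, it is the product over $i<j$ of the second differences under $(k_i,k_j)\to(k_i\pm2\pi/L,\,k_j\mp2\pi/L)$.

*Short pairs.* Let $\lambda=2\pi e^{-t\omega}1_{[0,b)}\ge0$ and $\vartheta=\theta(1-e^{-Mt})$, and put

$$
e_\pm(k,t)=\frac1L\int(e^{\pm i\lambda}-1)e^{ikx}dx .
$$

For nonzero momenta with sum zero, (10) gives

$$
\hat S_1=iL\int_0^\infty dt\,w\sum_\pm\pm e^{\pm i\vartheta}\prod_ie_\pm(k_i,t).
$$

We have $\int\lambda\,dx=2\pi be^{-Mt}$, and $\int\lambda(1-\cos kx)\,dx\le cb(t+b^2)$ at fixed $k$. Together with the estimate in (23) and the Cauchy–Schwarz inequality, these give

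$$
|e_\pm|\le c\min(be^{-Mt},\sqrt t),\qquad|e_\pm(k,t)-e_\pm(0,t)|\le cb\sqrt{t+b^2}.
$$

Since $\mathcal V$ annihilates constants, it follows that $|\mathcal V\prod_ie_\pm|\le cb^a\min(\sqrt t,e^{-Mt})$.

At fixed $t$ we have $e_\pm/b\to\pm(2\pi i/L)e^{-t\omega(k)}$ as $b\to0$. Divide (26) by $b^a$ and use dominated convergence. As $a$ is odd, we find

$$
W:=\int_0^\infty dt\;w\cos\vartheta\;\mathcal V\,e^{-t\sum_i\omega(k_i)}=0 \tag{27}
$$

for all momenta as in (26) with sum zero.

*Large momenta.* Take $k_1,\dots,k_{a-1}>0$ as independent variables. Put $k=\sum_{i<a}k_i=-k_a$ and $\eta_i=\omega(k_i)-k_i$. Then

$$
e^{-t\sum_i\omega(k_i)}=e^{-t(\omega(k)+k)}\sum_{J\subset\{1,\dots,a-1\}}\ \prod_{i\in J}(e^{-t\eta_i}-1).
$$

If $J$ omits two indices, the corresponding difference in $\mathcal V$ annihilates its term. So $W=\mathcal V\sum_{|J|\ge a-2}W_J$, where $W_J$ is the convergent integral of the $J$-th term against $w\cos\vartheta$.

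Rescale $k_i\to\Lambda k_i$ and $t\to t/\Lambda$. Recall that $tw(t)\cos\vartheta\to1/4\pi$ as $t\to0$, and that $tw\le c(1+t)$. As $\Lambda\to\infty$, dominated convergence gives

$$
\Lambda^{2|J|}\,W_J(\Lambda k_1,\dots,\Lambda k_{a-1})\to\frac{(|J|-1)!}{4\pi(2k)^{|J|}}\prod_{i\in J}\Big(-\frac{M^2}{2k_i}\Big).
$$

The convergence is uniform in a complex neighbourhood of $(1,\dots,1)$, so all derivatives converge too. The sets with $|J|=a-2$ dominate. Because $M>0$, their limits add up to a nonzero multiple of

$$
f=\frac1{k^{a-3}\,k_1\cdots k_{a-1}} .
$$

In the rescaled variables the differences have step $2\pi/L\Lambda$. At $k_1=\dots=k_{a-1}=\Lambda\in\frac{2\pi}L\mathbb N$, a suitable power of $\Lambda$ times $W$ therefore tends to a nonzero multiple of

$$
\prod_{i<a}\partial_i^2\prod_{i<j<a}(\partial_i-\partial_j)^2f\,\Big|_{(1,\dots,1)}. \tag{28}
$$

Now $1/(k_1\cdots k_{a-1})$ is the Laplace transform of Lebesgue measure on the positive orthant, and $k^{3-a}$ is the transform of a positive measure on its diagonal. So $f$ is the transform of a positive density on the orthant. The operator in (28) multiplies this density by $\prod_it_i^2\prod_{i<j}(t_i-t_j)^2$. Hence (28) is strictly positive, and $W\ne0$ for large $\Lambda$. This contradicts (27). ∎
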